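\documentclass[onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,algorithm,algpseudocode}
\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\prox}{\mathbf{prox}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\QEDB}{\hfill$\blacksquare$}

\begin{document}

\title{Communication Optimal Primal-dual Algorithms for Decentralized Optimization: The Exact Rate on Every Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the best linear convergence rate for decentralized composite optimization on any given network. Agent $i$ holds an $m_i$-strongly convex, $M_i$-smooth function, and one agent $l$ also holds a convex regularizer. We prove that the optimal convergence factor per communication round is $e^{-\eta}$, where $\sum_i(M_i-m_i)\sinh^2(\eta r_i)=\sum_i m_i$ and $r_i$ is the hop distance from $i$ to $l$. A single-loop primal-dual method attains this factor while sending at most one vector to each neighbor per round. No black-box algorithm does better, even with curvature information and unlimited local computation. If agents are activated at random with probabilities at least $p_{\min}$, the same method has mean-square factor $1-p_{\min}(1-e^{-2\eta})$, which is again optimal. Finally, when the regularizer is absent or known to all agents, we identify the optimal synchronous rate on every graph through an extremal problem for matrix polynomials.
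\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{n} networked control, estimation, and learning, the time spent exchanging messages often exceeds the time spent computing. The basic model has $m$ agents that communicate along the edges of a graph in order to solve
\begin{equation}
\underset{x\in\mathbb R^d}{\text{minimize}}\quad \sum_{i=1}^m f_i(x)+g(x),\label{prob}
\end{equation}
where $f_i$ is a smooth convex function private to agent $i$, and $g$ is a convex regularizer that may encode constraints. We ask how fast the error can decrease per communication round when the objective is strongly convex.

Primal-dual methods derived from the Alternating Direction Method of Multipliers (ADMM) converge linearly on smooth problems of this kind \cite{shi}. Li, Voulgaris, Stipanovi\'c, and Freris \cite{druid} proposed the DRUID family for (\ref{prob}); see also \cite{yu}. In DRUID a single agent handles $g$, agents take gradient, Newton, or BFGS steps, and each iteration uses one communication round. Theorems 2 and 3 of \cite{druid} give the squared-error factors $1/(1+\eta_{\rm D})$ for synchronous updates and $1-p_{\min}\eta_{\rm D}/(1+\eta_{\rm D})$ for random activation. They assume Lipschitz Hessians and, for BFGS, bounded Hessian estimates. Their parameter satisfies $\eta_{\rm D}\le\min\{(1+\kappa)^{-2},(5m)^{-1}\}$, where $\kappa$ is the condition number of the $f_i$ (Remark \ref{rem:compare}).

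Accelerated methods depend more favorably on $\kappa$. For $g=0$, Scaman et al.\ \cite{scaman} reach accuracy $\varepsilon$ in $\mathcal O(D\sqrt\kappa\log\frac1\varepsilon)$ rounds with a spanning tree and in $\mathcal O(\sqrt{\kappa\chi}\log\frac1\varepsilon)$ rounds with gossip. Here $D$ is the diameter and $\chi$ is the condition number of a graph Laplacian. The gossip bound was later attained with $\mathcal O(\sqrt\kappa\log\frac1\varepsilon)$ gradient evaluations \cite{kovalev}, without inner loops \cite{song}, and with a regularizer known to all agents \cite{ye}. Accelerated asynchronous methods exist for smooth problems with pairwise exchanges and a common time reference \cite{even,dadao}.

The corresponding lower bounds hold up to constant factors and for selected configurations: complete graphs \cite{arjevani}, paths, curvature concentrated on two distant agents \cite{scaman}, or networks built from expanders \cite{yarmoshik}. They do not identify the best rate for a given graph with given local constants, and both upper bounds above can miss it by an unbounded factor. Sharp rates are available for particular distributed methods \cite{ma,tian}, for splitting methods with two functions \cite{giselsson,briceno}, and for centralized composite problems \cite{upadhyaya}. To our knowledge, the exact optimal rate on a general network has not been determined before.

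\noindent\textbf{Contributions}:
\begin{itemize}
\item For the setting of \cite{druid}, we give a primal-dual method whose rate is the root of one scalar equation (Theorem \ref{thm:upper}). It needs neither a clock nor second derivatives, and individual $f_i$ need not be strongly convex. Agents at distance two or more from the holder of $g$ need only one gradient evaluation per activation.
\item We prove that this rate is exactly optimal among black-box algorithms, for every graph, all local constants, and every $p_{\min}$ (Theorem \ref{thm:lower}). The class includes DRUID and the accelerated synchronous methods above.
\item When $g$ is zero or known to all agents, we determine the exact optimal synchronous rate on every graph, and show that it is the same in these two cases (Theorem \ref{thm:shared}).
\end{itemize}

\noindent\textbf{Notation}: We write $[m]=\{1,\dots,m\}$, $\one$ for the all-ones vector, and $\norm{\cdot}$ for the Euclidean norm. The point $\prox_{g/\nu}(w)$ minimizes $g(x)+\frac\nu2\norm{x-w}^2$. An $m\times m$ matrix acts blockwise on $(\mathbb R^d)^m$. A superscript $+$ marks an updated value, and a tilde marks a deviation from the optimal value, as in $\tilde x=x-x^\star$. The letter $C$ denotes positive constants that depend only on the graph, the constants $m_i,M_i$, the activation probabilities, and the algorithm parameters. They never depend on $t$, $d$, or the functions.

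\section{Preliminaries}
\subsection{Problem formulation}
Let $G$ be a connected undirected graph on $[m]$, $m\ge2$, with neighborhoods $\mathcal N_i$, hop distances $r_{ij}$, and diameter $D$. Except in Section \ref{sec:shared}, only one agent $l$ has access to $g$. We put $r_i=r_{il}$ and $\Delta=\max_i r_i$.

\begin{assumption}\label{as:f}
Each $f_i$ is $m_i$-strongly convex with $M_i$-Lipschitz gradient, where $0\le m_i<M_i$ and $\mu:=\sum_i m_i>0$. The function $g:\mathbb R^d\to\mathbb R\cup\{+\infty\}$ is proper, closed, and convex.
\end{assumption}

Let $x^\star$ be the solution of (\ref{prob}). All algorithms start from zero, and we measure the size of an instance by
\[
R^2=\norm{x^\star}^2+\sum_i\norm{\nabla f_i(0)}^2/M_i^2 .
\]
We call the constants \emph{uniform} if $m_i=m_f$ and $M_i=M_f$ for all $i$, and then write $\kappa=M_f/m_f$.

The function $h_i=f_i-\frac{m_i}{2}\norm{\cdot}^2$ is convex and $L_i$-smooth, where $L_i=M_i-m_i$. Hence \cite[Thm.~2.1.5]{nesterov}, for all $y,y'$,
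\begin{equation}
h_i(y')\ge h_i(y)+\ip{\nabla h_i(y)}{y'-y}+\tfrac1{2L_i}\norm{\nabla h_i(y')-\nabla h_i(y)}^2.\label{smooth}
\end{equation}
Adding the same inequality with $y$ and $y'$ exchanged gives
\begin{equation}
\ip{\nabla h_i(y)-\nabla h_i(y')}{y-y'}\ge\tfrac1{L_i}\norm{\nabla h_i(y)-\nabla h_i(y')}^2.\label{coco}
\end{equation}
A map $A$ satisfies (\ref{coco}) in place of $\nabla h_i$ if and only if $I-\frac2{L_i}A$ is nonexpansive.

Fix a spanning tree rooted at $l$, in which agent $i$ has parent $\pi(i)$ and set of children $\mathcal C_i$. For any $\sigma_i\ge0$ with $\sum_{i\ne l}\sigma_i=\mu$, problem (\ref{prob}) is equivalent to
\begin{equation}
\text{minimize}\quad (h_l+g)(x_l)+\sum_{i\ne l}\Big(h_i(x_i)+\frac{\sigma_i}2\norm{x_i}^2\Big)\quad\text{s.t. } x_i=x_{\pi(i)},\ i\ne l.\label{tree}
\end{equation}
Moving strong convexity between summands in this way is a known device \cite{scaman,briceno}.

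\subsection{Background on Peaceman--Rachford ADMM}
We apply to (\ref{tree}) the Peaceman--Rachford form of ADMM, also called the primal-dual method of multipliers \cite{zhang,sherson}. The edge between $i$ and $\pi(i)$ has a penalty $c_i>0$, an upward message $a_i$ written by $i$, and a downward message $b_i$ written by $\pi(i)$. With the convention $c_l=\sigma_l=0$, define
\begin{equation}
\tau_i=\sigma_i+c_i+\sum_{k\in\mathcal C_i}c_k,\qquad z_i=\frac1{\tau_i}\Big(c_ib_i+\sum_{k\in\mathcal C_i}c_ka_k\Big).\label{z}
\end{equation}
The primal updates are
\begin{equation}
x_l^+=\prox_{(h_l+g)/\tau_l}(z_l),\qquad x_i^+=\prox_{h_i/\tau_i}(z_i)\quad(i\ne l),\label{exact}
\end{equation}
and the new messages of agent $i$ are
\begin{equation}
a_i^+=2x_i^+-b_i\quad(i\ne l),\qquad b_k^+=2x_i^+-a_k\quad(k\in\mathcal C_i).\label{msg}
\end{equation}

\subsection{Black-box algorithms}
Our lower bounds use the span model of \cite{arjevani,scaman}, with no limit on local work or on the number of vectors in a message. Call a subspace of $\mathbb R^d$ \emph{invariant for agent $i$} if $\nabla f_i$ maps it into itself and, in case $i$ has access to $g$, so does $\prox_{g/\nu}$ for every $\nu>0$. Let $\mathcal M_i^0$ be the smallest such subspace. Let $\mathcal M_i^{t+1}$ be the smallest one that contains $\mathcal M_i^t$ and also $\mathcal M_j^t$ for every $j\in\mathcal N_i$ that transmits in iteration $t+1$. An algorithm is \emph{black-box} if its estimates satisfy $x_i^t\in\mathcal M_i^t$.

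Invariant subspaces are preserved by the exact minimizations (\ref{exact}), since these are limits of proximal gradient iterations. They are preserved by Newton steps, since Hessian-vector products are limits of gradient difference quotients. They are also preserved by BFGS steps initialized with a multiple of the identity. Thus the three update schemes of \cite{druid} are black-box.

\section{Algorithmic development}
The rate of (\ref{z})--(\ref{msg}) depends on the choice of $\sigma_i$ and $c_i$. A \emph{design} consists of a spanning tree rooted at $l$ and numbers $\eta_i>0$, $\theta_i\ge0$ such that
\begin{equation}
\theta_l=0,\qquad \theta_i-\theta_{\pi(i)}\ge\tfrac12(\eta_i+\eta_{\pi(i)})\quad(i\ne l),\qquad \sum_{i\ne l}L_i\sinh^2\theta_i=\mu.\label{design}
\end{equation}
Given a design, we set for $i\ne l$, starting from the leaves,
\begin{equation}
\sigma_i=L_i\sinh^2\theta_i,\qquad \gamma_i=L_i\sinh\theta_i\cosh\theta_i,\qquad c_i=\gamma_i+\sum_{k\in\mathcal C_i}c_k.\label{param}
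\end{equation}
The \emph{standard design} uses a breadth-first tree with $\eta_i=\eta^\star$ and $\theta_i=\eta^\star r_i$, where $\eta^\star$ is the unique positive solution of
\begin{equation}
\sum_{i=1}^m(M_i-m_i)\sinh^2(\eta^\star r_i)=\sum_{i=1}^m m_i.\label{eta}
\end{equation}
We write $\rho_\star=e^{-\eta^\star}$.

\begin{remark}
Under (\ref{param}), the $i$-th summand of (\ref{tree}) has condition number $\coth^2\theta_i$. Its reflected proximal map with penalty $\gamma_i$ therefore contracts by $e^{-2\theta_i}$ \cite{giselsson}. In the standard design this is a factor $\rho_\star$ for each of the $2r_i$ hops from $l$ to $i$ and back. The rule for $c_i$ lets aggregated messages cross intermediate agents without reflection, as in a matched junction of a wave digital filter \cite{fettweis}. A different tuning on trees, with matrix penalties for quadratic costs, appears in \cite{kalman}.
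\end{remark}

Agent $l$ uses (\ref{exact}). Every other agent computes
\begin{equation}
x_i^+=z_i-u_i/\tau_i,\label{primal}
\end{equation}
with one of the following two choices of $u_i$, fixed throughout the run.

\subsection{Exact updates}
The choice $u_i=\nabla h_i(x_i^+)$ is the update (\ref{exact}). It requires no communication, and for quadratic $f_i$ it is one Newton step.

\subsection{Gradient updates}
The agent stores a point $y_i$ and its gradient. Starting from $y^{(0)}=y_i$, it takes $K_i$ gradient steps on its subproblem:
\begin{equation}
y^{(k)}=y^{(k-1)}-\frac{\nabla h_i(y^{(k-1)})+\tau_i(y^{(k-1)}-z_i)}{L_i+\tau_i},\qquad k=1,\dots,K_i.\label{grad}
\end{equation}
With $\lambda_i=L_i/(L_i+\tau_i)$, it then sets
\begin{equation}
y_i^+=y^{(K_i)},\qquad u_i=\frac{1-\lambda_i}{1-\lambda_i^{K_i}}\sum_{k=1}^{K_i}\lambda_i^{K_i-k}\nabla h_i(y^{(k)}).\label{avg}
\end{equation}
This costs $K_i$ gradient evaluations, and we require
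\begin{equation}
K_i\theta_i\ge2\eta_i.\label{K}
\end{equation}
In the standard design, $K_i=1$ suffices when $r_i\ge2$, and $K_i=2$ suffices for the neighbors of $l$. The messages are built from the corrected point (\ref{primal}) rather than from $y_i^+$, as in the extragradient step of \cite{solodov}.

\section{Asynchronous description}
In iteration $t$, a random set $\mathcal A^t$ of agents is active. We adopt the activation model of \cite{druid}; randomized versions of ADMM were studied earlier in \cite{iutzeler,bastianello}.

\begin{assumption}\label{as:p}
There are constants $p_i>0$ with $\Pr(i\in\mathcal A^{t+1}\mid\mathcal A^1,\dots,\mathcal A^t)=p_i$ for all $i$ and $t$. We write $p_{\min}=\min_ip_i$.
\end{assumption}

Activations within an iteration may be arbitrarily correlated, and $p_{\min}=1$ is the synchronous case. The method is summarized in Algorithm \ref{alg}. The tree and the scalars (\ref{param}) are computed once in advance. After that, no agent waits for another or needs the value of $t$. The standard design does not use the $p_i$.

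\begin{algorithm}[t]
\caption{Primal-dual method with matched penalties}\label{alg}
\textbf{Initialization}: all $x_i,y_i,a_i,b_i$ are zero; parameters as in (\ref{param}).
\begin{algorithmic}[1]
\For{$t=1,2,\dots$}
\For{all $i\in\mathcal A^t$ in parallel}
\State Form $z_i$ by (\ref{z}) from the messages buffered before iteration $t$
\State Compute $x_i^+$ by (\ref{exact}) if $i=l$, and by (\ref{primal}) otherwise
\State Write the messages (\ref{msg}) to the buffers of the tree neighbors
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\section{Analysis}
\subsection{Preliminaries}
Let $u_i^\star=\nabla h_i(x^\star)$. For $i\ne l$, let $\phi_i^\star$ be the sum of $u_j^\star+\sigma_jx^\star$ over all $j$ in the subtree rooted at $i$. The optimal messages are
\begin{equation}
a_i^\star=x^\star-\phi_i^\star/c_i,\qquad b_i^\star=x^\star+\phi_i^\star/c_i.\label{fixed}
\end{equation}
For an agent that uses gradient updates, define
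\[
\Psi_i(y)=h_i(y)-h_i(x^\star)-\ip{u_i^\star}{y-x^\star}-\tfrac1{2L_i}\norm{\nabla h_i(y)-u_i^\star}^2,\qquad S_i=\frac{4\Psi_i(y_i)}{1-\lambda_i^{K_i}}.
\]
Both are nonnegative by (\ref{smooth}). For all other agents put $S_i=0$. The function $\Psi_i$ is familiar from the analysis of triple momentum methods \cite{vanscoy,upadhyaya}, and the use of a gradient evaluation as a dual proximal step goes back to \cite{lan}. The first lemma shows that gradient updates obey the same inequality as exact ones, up to a stored term that decays fast enough.

\begin{lemma}\label{lem:local}
For $i\ne l$, exact updates and gradient updates with (\ref{K}) satisfy
\[
4\ip{\tilde u_i}{\tilde x_i^+-\tilde u_i/L_i}\ge S_i^+-e^{-2\eta_i}S_i.
\]
\textit{Proof}: See Appendix \ref{appA}.
\end{lemma}

\begin{lemma}\label{lem:node}
For $i\ne l$,
\begin{equation}
e^{2\theta_i}\Big(c_i\norm{\tilde a_i^+}^2-\sum_{k\in\mathcal C_i}c_k\norm{\tilde a_k}^2\Big)+e^{-2\theta_i}\Big(\sum_{k\in\mathcal C_i}c_k\norm{\tilde b_k^+}^2-c_i\norm{\tilde b_i}^2\Big)\le-4\ip{\tilde u_i}{\tilde x_i^+-\tilde u_i/L_i}.\label{node}
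\end{equation}
For $i=l$, the left-hand side is nonpositive.

\textit{Proof}: See Appendix \ref{appA}.
\end{lemma}

Summing these inequalities over the tree gives a rate for every design.

\begin{lemma}\label{lem:rate}
Under Assumptions \ref{as:f}--\ref{as:p}, for any design and any $K_i$ satisfying (\ref{K}), the iterates of Algorithm \ref{alg} satisfy, for all $i$ and $t$,
\begin{equation}
\mathbb E\norm{x_i^t-x^\star}^2\le CR^2q^t,\qquad q=\max_j\big\{1-p_j(1-e^{-2\eta_j})\big\}.\label{rate}
\end{equation}
\textit{Proof}: See Appendix \ref{appA}.
\end{lemma}

\subsection{Linear Convergence at the Optimal Rate}
\begin{theorem}\label{thm:upper}
Under Assumptions \ref{as:f}--\ref{as:p}, run Algorithm \ref{alg} with the standard design, where each $i\ne l$ uses exact updates or gradient updates with $K_i\ge2/r_i$. Then, for all $i$ and $t$,
\[
\mathbb E\norm{x_i^t-x^\star}^2\le CR^2\big(1-p_{\min}(1-\rho_\star^2)\big)^t.
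\]
In the synchronous case, $\norm{x_i^t-x^\star}\le CR\rho_\star^t$. Moreover,
\begin{equation}
H\le\frac1{\eta^\star}\le H+\Delta,\qquad H:=\Big(\frac1\mu\sum_iL_ir_i^2\Big)^{1/2}.\label{order}
\end{equation}
\textit{Proof}: See Appendix \ref{appB}.
\end{theorem}

\begin{theorem}\label{thm:lower}
Fix $G$, $l$, the constants $m_i,M_i$, and $p\in(0,1]$. Suppose that, independently in each iteration, all agents are active with probability $p$ and none is active otherwise. For every horizon $t_0$ there is an instance satisfying Assumption \ref{as:f}, with quadratic $f_i$ and $R>0$, on which every black-box algorithm has
\[
\mathbb E\norm{x_i^t-x^\star}^2\ge\tfrac14\rho_\star^{4\Delta}R^2\big(1-p(1-\rho_\star^2)\big)^t\qquad\text{for all $i$ and all }t\le t_0.
\]
The dimension of the instance depends on $t_0$.

\textit{Proof}: See Appendix \ref{appB}.
\end{theorem}

\begin{remark}\label{rem:compare}
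The two theorems show that the optimal number of synchronous rounds for reaching error $\varepsilon R$ is $\frac1{\eta^\star}\log\frac1\varepsilon$, up to an additive term independent of $\varepsilon$. For uniform constants, $H=\bar r\sqrt{\kappa-1}$, where $\bar r$ is the root mean square of the distances $r_i$.

By comparison, Theorem 2 of \cite{druid} requires a regularization parameter $\epsilon>4M_f^2/w$, where $w=2m_fM_f/(m_f+M_f)$. Its rate therefore satisfies $\eta_{\rm D}<w/\epsilon<(1+\kappa)^{-2}$. That rate is also at most one fifth of the smallest eigenvalue of the graph Laplacian with $1$ added to its $l$-th diagonal entry. Testing with $\one$ gives $\eta_{\rm D}\le1/(5m)$.

The gain over the accelerated bounds can also be unbounded. Attach to $l$ a path of length $\Delta$ and $\Delta^3$ further leaves. Then $\bar r^2\le2$, so $1/\eta^\star\le\sqrt{2\kappa}+\Delta$. On the other hand, $D\ge\Delta$, and every weighted Laplacian has $\chi=\Omega(\Delta^2)$, as the test vector equal to $r_i$ on the path and zero elsewhere shows. For $\kappa=\Delta^2$, we get $1/\eta^\star=\mathcal O(\Delta)$, whereas $D\sqrt\kappa$ and $\sqrt{\kappa\chi}$ are both $\Omega(\Delta^2)$.
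\end{remark}

Two other designs are useful. The first removes the exact minimization at agent $l$ and reduces the number of gradient evaluations to the order of centralized accelerated methods. The second adapts to unequal activation probabilities, so that one slow agent need not slow the whole network by the factor $1/p_{\min}$.

\begin{corollary}\label{cor:designs}
Let Assumptions \ref{as:f}--\ref{as:p} hold, with the $p_i$ known.

(i) Put $\bar\kappa=\sum_iM_i/\mu$ and $\eta=\frac14\min\{\eta^\star,\bar\kappa^{-1/2}\}$. A variant of Algorithm \ref{alg} that uses only gradients of the $f_i$ and, at agent $l$, proximal maps of $g$ satisfies the bound in (\ref{rate}) with $q\le1-p_{\min}\eta$. An active agent evaluates at most one gradient. In $(p_{\min}\eta)^{-1}\log\frac1\varepsilon$ iterations, each agent evaluates $4\sqrt{\bar\kappa}\log\frac1\varepsilon$ gradients in expectation.

(ii) Give each edge $(i,j)$ the length $\frac12(1/p_i+1/p_j)$, and let $T_i$ be the resulting distance from $i$ to $l$. There is a design, admitting $K_i=4$, for which
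\[
\frac1{1-q}\le\frac12\Big(\frac1\mu\sum_iL_iT_i^2\Big)^{1/2}+\frac52\max_iT_i.
\]
\textit{Proof}: See Appendix \ref{appB}.
\end{corollary}

\subsection{Smooth Problems and Shared Regularizers}\label{sec:shared}
If $g=0$, or if every agent has access to $g$, information need not pass through one agent and a faster rate may be possible. Let $\mathcal P$ be the space of real symmetric $m\times m$ matrix polynomials $P$ in one variable with $\deg P_{ij}\le r_{ij}$. In particular, the diagonal entries are constants. Let $\mathcal P_+$ consist of those $P\in\mathcal P$ that are positive semidefinite on $[-1,1]$, and define
\begin{equation}
\Phi(\eta)=\max\Big\{-\one^\top P(\cosh\eta)\one\ :\ P\in\mathcal P_+,\ \sum_iP_{ii}/L_i=1\Big\}.\label{Phi}
\end{equation}
This finite-dimensional convex program is a matrix version of Chebyshev's extremal problem.

\begin{theorem}\label{thm:shared}
The equation $\Phi(\eta)=\mu$ has a unique positive solution $\eta^\circ$. Put $\rho_\circ=e^{-\eta^\circ}$, and suppose that communication is synchronous and that all agents have access to $g$.

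(i) There is a black-box algorithm with $\norm{x_i^t-x^\star}\le CR\rho_\circ^t$ for all $i$, all $t$, and all instances satisfying Assumption \ref{as:f}.

(ii) For every $t_0$ there is such an instance, with $g=0$, quadratic $f_i$, and $R>0$, on which every black-box algorithm has $\norm{x_i^t-x^\star}\ge C^{-1}R\rho_\circ^t$ for all $i$ and all $t\le t_0$.

\textit{Proof}: See Appendix \ref{appC}.
\end{theorem}

The hard instance is built from a solution of (\ref{Phi}), and the algorithm from a solution of its dual. This is related to the synthesis of optimization algorithms by analytic interpolation \cite{ozaslan}. The algorithm seeks consensus on the argument of the proximal map, an idea from \cite{alghunaim}. It uses exact local solves and relays up to $m$ vectors over a link in each round. On some graphs the cheaper Algorithm \ref{alg} is already optimal.

\begin{corollary}\label{cor:balanced}
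Give agent $i$ the weight $L_i\sinh(2\eta^\star r_i)$. If no connected component of $G-l$ carries more than half of the total weight, then $\rho_\circ=\rho_\star$.

\textit{Proof}: See Appendix \ref{appC}.
\end{corollary}

\begin{remark}
For uniform constants, Corollary \ref{cor:balanced} covers stars with $m\ge3$ and paths with $m$ odd, when $l$ is the center. The complete graph can be solved directly. Put $L=M_f-m_f$. For feasible $P$, the function $\one^\top P\one$ is affine, nonnegative at $1$, and at most $mL$ at $-1$. Both bounds are attained by $P(1)=\frac L{m-1}(I-\frac1m\one\one^\top)$ and $P(-1)=\frac Lm\one\one^\top$. Hence $\Phi(\eta)=mL\sinh^2(\eta/2)$ and $\rho_\circ=(\sqrt\kappa-1)/(\sqrt\kappa+1)$.
\end{remark}

\section{Conclusions}
We have determined the optimal black-box rate for (\ref{prob}) on every network, both when one agent holds the regularizer and when all agents do. In the first case, a Peaceman--Rachford form of ADMM with matched penalties attains the rate, also under random activation. Curvature information may help on particular instances, but it cannot improve this worst-case rate. Our algorithms assume a static graph and known constants. For a shared regularizer on a general graph, we leave open the exact rate under random activation, and whether $\rho_\circ$ can be attained with one vector per message.

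\appendices
\section{}\label{appA}
\textit{Proof of Lemma \ref{lem:local}}: For exact updates the claim is (\ref{coco}). Consider gradient updates and drop the index $i$. Put $v(y)=y-\nabla h(y)/L$. For any $y,y'$ with gradients $u,u'$, inequality (\ref{smooth}) gives
\begin{align}
\Psi(y)-\Psi(y')&\le\ip{\tilde u}{y-y'}-\tfrac1{2L}\big(\norm{\tilde u-\tilde u'}^2+\norm{\tilde u}^2-\norm{\tilde u'}^2\big)\nonumber\\
&=\ip{\tilde u}{v(y)-v(y')}.\label{psi}
\end{align}
Let $u^{(k)}=\nabla h(y^{(k)})$. Step (\ref{grad}) reads $y^{(k)}=\lambda v(y^{(k-1)})+(1-\lambda)z$. Since $(1-\lambda)(1/\tau+1/L)=1/L$, we have
\[
v(y^{(k)})-\lambda v(y^{(k-1)})=(1-\lambda)\big(z-u^{(k)}/\tau-u^{(k)}/L\big).
\]
Apply (\ref{psi}) at $y=y^{(k)}$, once with $y'=y^{(k-1)}$ and weight $\lambda$, and once with $y'=x^\star$ and weight $1-\lambda$. As $\Psi(x^\star)=0$, the sum is
\[
\Psi(y^{(k)})-\lambda\Psi(y^{(k-1)})\le(1-\lambda)\varphi(u^{(k)}),\qquad\varphi(u):=\ip{\tilde u}{z-u/\tau-x^\star-\tilde u/L}.
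\]
Multiply by $\lambda^{K-k}$ and sum over $k$. The function $\varphi$ is concave, so Jensen's inequality and (\ref{avg}) give
\[
\Psi(y_i^+)-\lambda^K\Psi(y_i)\le(1-\lambda^K)\varphi(u_i).
\]
By (\ref{primal}), $\varphi(u_i)=\ip{\tilde u_i}{\tilde x_i^+-\tilde u_i/L}$. Finally, $\tau\ge\sigma+\gamma=L(e^{2\theta}-1)/2$. Thus $\lambda\le2/(1+e^{2\theta})\le e^{-\theta}$, and $\lambda^K\le e^{-2\eta}$ by (\ref{K}). \QEDB

\medskip
\textit{Proof of Lemma \ref{lem:node}}: Write $x=x_i^+$, and first let $i\ne l$. By (\ref{z}) and (\ref{primal}),
\[
u_i+\sigma_ix=c_i(b_i-x)+\sum_{k\in\mathcal C_i}c_k(a_k-x).
\]
By (\ref{fixed}), the optimal values satisfy this equation and (\ref{msg}). Hence so do the deviations. Introduce a fictitious child $0$ with
\[
c_0=\gamma_i,\qquad\tilde a_0=\tilde x-(\tilde u_i+\sigma_i\tilde x)/\gamma_i,\qquad\tilde b_0^+=2\tilde x-\tilde a_0,
\]
and let $\sum'$ run over $\mathcal C_i\cup\{0\}$. Then $\sum'c_k=c_i$ by (\ref{param}), and
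\[
{\sum}'c_k(\tilde a_k-\tilde x)=c_i(\tilde x-\tilde b_i)=c_i(\tilde a_i^+-\tilde x).
\]
So the $\tilde a_k$ have weighted mean $\tilde a_i^+$. Their reflections $\tilde b_k^+=2\tilde x-\tilde a_k$ have weighted mean $\tilde b_i$ and the same variance. Therefore
\[
{\sum}'c_k\norm{\tilde a_k}^2-c_i\norm{\tilde a_i^+}^2={\sum}'c_k\norm{\tilde b_k^+}^2-c_i\norm{\tilde b_i}^2=:\Gamma\ge0,
\]
and the left-hand side of (\ref{node}) equals
\[
\gamma_i\big(\norm{e^{\theta_i}\tilde a_0}^2-\norm{e^{-\theta_i}\tilde b_0^+}^2\big)-2\Gamma\sinh2\theta_i.
\]
Since $\sigma_i/\gamma_i=\tanh\theta_i$, we have
\[
e^{\theta_i}\tilde a_0=\frac{\tilde x}{\cosh\theta_i}-\frac{e^{\theta_i}}{\gamma_i}\tilde u_i,\qquad e^{-\theta_i}\tilde b_0^+=\frac{\tilde x}{\cosh\theta_i}+\frac{e^{-\theta_i}}{\gamma_i}\tilde u_i.
\]
The difference of these vectors is $-2\tilde u_i\cosh\theta_i/\gamma_i$, and their sum is $2(\tilde x-\tilde u_i/L_i)/\cosh\theta_i$. Taking the inner product proves (\ref{node}).

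For $i=l$, update (\ref{exact}) gives $\sum_{k\in\mathcal C_l}c_k(a_k-x)\in\partial(h_l+g)(x)$. Since $\sum_j\sigma_j=\mu$, the optimality of $x^\star$ gives
\[
\sum_{k\in\mathcal C_l}c_k(a_k^\star-x^\star)=-\mu x^\star-\sum_{j\ne l}u_j^\star\in\partial(h_l+g)(x^\star).
\]
By monotonicity of the subdifferential,
$\sum_kc_k(\norm{\tilde b_k^+}^2-\norm{\tilde a_k}^2)=-4\ip{\tilde x}{\sum_kc_k(\tilde a_k-\tilde x)}\le0$. \QEDB

\medskip
\textit{Proof of Lemma \ref{lem:rate}}: Define
\[
E_i=e^{\eta_i}\Big(e^{2\theta_i}c_i\norm{\tilde a_i}^2+e^{-2\theta_i}\sum_{k\in\mathcal C_i}c_k\norm{\tilde b_k}^2+S_i\Big).
\]
It involves only variables written by agent $i$. Let $E_i^+$ be its value if $i$ updates from the current state; this does not depend on which other agents are active. Lemmas \ref{lem:local} and \ref{lem:node} give
\[
E_i^+\le e^{\eta_i}\Big(e^{2\theta_i}\sum_{k\in\mathcal C_i}c_k\norm{\tilde a_k}^2+e^{-2\theta_i}c_i\norm{\tilde b_i}^2+e^{-2\eta_i}S_i\Big).
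\]
For a child $k$ of $i$, condition (\ref{design}) implies
\[
e^{\eta_i+2\theta_i}\le e^{-2\eta_k}e^{\eta_k+2\theta_k},\qquad e^{\eta_k-2\theta_k}\le e^{-2\eta_i}e^{\eta_i-2\theta_i}.
\]
These compare the coefficients of $c_k\norm{\tilde a_k}^2$ and $c_k\norm{\tilde b_k}^2$, respectively, and yield $\sum_iE_i^+\le\sum_ie^{-2\eta_i}E_i$.

As in \cite[Thm.~3]{druid}, we weight by inverse probabilities. Let $V=\sum_iE_i/p_i$, and let $\mathbb E^t$ denote expectation given the first $t$ activations. Then
\[
\mathbb E^t[V^{t+1}]=\sum_i\Big(\frac{1-p_i}{p_i}E_i+E_i^+\Big)\le\sum_i\big(1-p_i+p_ie^{-2\eta_i}\big)\frac{E_i}{p_i}\le qV^t.
\]
Moreover $V^0\le CR^2$, because $\norm{u_i^\star}\le\norm{\nabla f_i(0)}+L_i\norm{x^\star}$ and $\Psi_i(0)\le\frac{L_i}2\norm{x^\star}^2$.

Every message has coefficient at least $\underline c=\min_{k\ne l}c_ke^{-2\theta_k}$ in $\sum_jE_j$, and $\sum_jE_j^+\le\sum_jE_j\le V$. By (\ref{msg}), $\tilde x_i^+$ is the mean of the deviations of an incoming and an outgoing message. Hence $\norm{\tilde x_i^+}^2\le V/\underline c$, and
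\[
\mathbb E\norm{\tilde x_i^{t+1}}^2\le(1-p_i)\mathbb E\norm{\tilde x_i^t}^2+p_iq^tV^0/\underline c.
\]
Since $1-p_i+p_ie^{-2\eta_i}\le q$, induction gives $\mathbb E\norm{\tilde x_i^t}^2\le q^t\max\{\norm{x^\star}^2,e^{2\eta_i}V^0/\underline c\}$. \QEDB

\section{}\label{appB}
\textit{Proof of Theorem \ref{thm:upper}}: The rate is Lemma \ref{lem:rate} for the standard design. The bound $\sinh s\ge s$ in (\ref{eta}) gives $\eta^\star\le1/H$. For $\eta=1/(H+\Delta)$, the bound $\sinh s\le s/(1-s)$ on $[0,1)$ gives
\[
\sinh(\eta r_i)\le\frac{\eta r_i}{1-\eta\Delta}=\frac{r_i}H.
\]
Thus $\sum_iL_i\sinh^2(\eta r_i)\le\mu$, and $\eta\le\eta^\star$. \QEDB

\medskip
Both lower bounds use the following observation, which follows by induction from the definition of $\mathcal M_i^t$. Suppose that subspaces $\mathcal F_i^n$, $n\ge0$, satisfy
\begin{equation}
\mathcal F_i^n\text{ is invariant for agent }i,\qquad\mathcal F_j^n\subseteq\mathcal F_i^{n+1}\text{ whenever }r_{ij}\le1.\label{flag}
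\end{equation}
Then $\mathcal M_i^t\subseteq\mathcal F_i^n$ if transmissions occurred in at most $n$ of the first $t$ iterations.

\medskip
\textit{Proof of Theorem \ref{thm:lower}}: We modify the chain construction of \cite{nesterov,arjevani,scaman} by giving agent $i$ links of length $2r_i$. Write $\rho=\rho_\star$, and choose $N$ with $\rho^{2N}\le\frac12\rho^{2(t_0+2\Delta)}$. Let $x=(\alpha,\beta)\in\mathbb R^N\times\mathbb R^N$, with indices $0,\dots,N-1$, and set
\[
f_i(x)=\frac{m_i}2\norm x^2+\frac{L_i}4\sum_{k=0}^{N-1-2r_i}(\alpha_k-\beta_{k+2r_i})^2.
\]
The pairs in the sum are disjoint, so $m_iI\preceq\nabla^2f_i\preceq M_iI$.

Let $F(s)=\sum_if_i(s,s)$, $s_k^\star=\rho^k$, and $w=\nabla F(s^\star)$. For $k\ge2\Delta$,
\[
w_k=\rho^k\Big(2\mu+\sum_i\frac{L_i}2\big(2-\rho^{2r_i}-\rho^{-2r_i}\big)-\epsilon_k\Big),\qquad\epsilon_k:=\sum_{i:\,k+2r_i\ge N}\frac{L_i}2(1-\rho^{2r_i})\ge0.
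\]
Since $2-\rho^{2r_i}-\rho^{-2r_i}=-4\sinh^2(\eta^\star r_i)$, equation (\ref{eta}) gives $w_k=-\epsilon_ks_k^\star$. Define $g(x)=+\infty$ if $\alpha\ne\beta$, and otherwise
\[
g(x)=-\sum_{k<2\Delta}w_k\alpha_k+\sum_{k\ge2\Delta}\frac{\epsilon_k}2\alpha_k^2.
\]
The gradient of $F(s)+g(s,s)$ vanishes at $s^\star$. Hence $x^\star=(s^\star,s^\star)$ and $R^2=\norm{x^\star}^2\le2/(1-\rho^2)$.

Now put
\[
\mathcal F_i^n=\{x:\ \alpha_k=0\text{ for }k\ge n+2\Delta-r_i,\quad\beta_k=0\text{ for }k\ge n+2\Delta+r_i\}.
\]
The coordinates $\alpha_k$ and $\beta_{k+2r_i}$ are either both free or both zero in $\mathcal F_i^n$, so $\nabla f_i$ preserves this subspace. The proximal maps of $g$ act separately on the pairs $(\alpha_k,\beta_k)$ and fix $(0,0)$ when $k\ge2\Delta$. As $r_l=0$, they preserve $\mathcal F_l^n$. The inclusions in (\ref{flag}) follow from $|r_i-r_j|\le r_{ij}$.

For $n\le t_0$ and $x\in\mathcal F_i^n$, the $\alpha$ coordinates alone give
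\[
\norm{x-x^\star}^2\ge\sum_{k=n+2\Delta}^{N-1}\rho^{2k}\ge\frac{\rho^{2(n+2\Delta)}}{2(1-\rho^2)}\ge\tfrac14\rho^{4\Delta}R^2\rho^{2n}.
\]
The number $n$ of active iterations among the first $t$ is binomial, so $\mathbb E\rho^{2n}=(1-p+p\rho^2)^t$. \QEDB

\medskip
\textit{Proof of Corollary \ref{cor:designs}}: (i) In a breadth-first tree, attach to every $i\in[m]$ a new leaf $i'$, simulated by agent $i$, and move $h_i$ to that leaf. The root keeps only $g$. Every other original node becomes a relay with $\sigma_i=\gamma_i=0$, $u_i=0$, and $S_i=0$. For a relay, the proof of Lemma \ref{lem:node} without the fictitious child shows that the left-hand side of (\ref{node}) is $-2\Gamma\sinh2\theta_i\le0$. Thus Lemma \ref{lem:rate} applies to the enlarged tree.

Let $\beta=\bar\kappa^{-1/2}<1$, and choose
\[
\eta_i=\eta,\qquad\theta_i=\eta r_i,\qquad\eta_{i'}=\beta/4,\qquad\theta_{i'}=\eta r_i+\beta/2+\delta.
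\]
Since $\tanh\beta\le\beta$, we have $\sinh^2\beta\le1/(\bar\kappa-1)=\mu/\sum_iL_i$. For $\delta=0$ we have $\theta_{i'}\le\frac12(\eta^\star r_i+\beta)$, so convexity of $\sinh^2$ and (\ref{eta}) give $\sum_iL_i\sinh^2\theta_{i'}\le\mu$. Choose $\delta\ge0$ to obtain equality. Then (\ref{design}) holds, and (\ref{K}) holds with $K_{i'}=1$.

When agent $i$ is active, it also activates $i'$ with probability $4\eta p_{\min}/(\beta p_i)\le1$, using a private coin. Thus $p_{i'}=4\eta p_{\min}/\beta$, which gives the gradient count. The bound $1-e^{-s}\ge s/2$ on $[0,1]$ gives $q\le1-p_{\min}\eta$.

(ii) Use a shortest-path tree with $\eta_i=\eta/p_i$ and $\theta_i=\eta T_i$, where $\sum_iL_i\sinh^2(\eta T_i)=\mu$. Then (\ref{design}) holds. Since $T_i\ge1/(2p_i)$ for $i\ne l$, the choice $K_i=4$ satisfies (\ref{K}). The bound $1-e^{-s}\ge s/(1+s)$ gives $1/(1-q)\le1/(2\eta)+1/p_{\min}$. Now use $1/p_{\min}\le2\max_iT_i$ and the proof of (\ref{order}) with $T_i$ in place of $r_i$. \QEDB

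\section{}\label{appC}
\textit{Proof of Theorem \ref{thm:shared}}: The feasible set of (\ref{Phi}) is compact, since $|P_{ij}|\le\sqrt{P_{ii}P_{jj}}$ on $[-1,1]$. So $\Phi$ is continuous, and $\Phi(0)\le0$. A positive multiple of the block $\left[\begin{smallmatrix}1&-\zeta\\-\zeta&1\end{smallmatrix}\right]$, padded with zeros, is a feasible $P(\zeta)$ and shows that $\Phi(\eta)\to\infty$. Hence $\Phi(\eta)=\mu$ has a positive solution. We prove (i) and (ii) with $\rho=e^{-\eta}$ for an arbitrary solution $\eta$. Uniqueness follows, because (i) for a larger solution would contradict (ii) for a smaller one.

Define
\[
Q=\operatorname{diag}(1/L_i)+\one\one^\top/\mu,\qquad\mathcal L(P)=\sum_{i,j}Q_{ij}P_{ij}(\cosh\eta).
\]
The equation $\Phi(\eta)=\mu$ implies that $\mathcal L\ge0$ on $\mathcal P_+$, with equality at every maximizer of (\ref{Phi}).

\medskip
\noindent Part (i), \emph{coefficients}. Consider the functionals $P\mapsto\psi^\top P(\cos\omega)\psi$ on $\mathcal P$, with $\norm\psi=1$ and $\omega\in[0,\pi]$. They form a compact set and all equal $1$ at $P=I$, so the convex cone they generate is closed. If $\mathcal L$ were outside this cone, separation would give $P\in\mathcal P_+$ with $\mathcal L(P)<0$. Hence there are finitely many $\psi_k\in\mathbb R^m$ and $\omega_k$ with $\mathcal L(P)=\sum_k\psi_k^\top P(\cos\omega_k)\psi_k$ on $\mathcal P$. Entry by entry, this says that
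\begin{equation}
\sum_k[\psi_k\psi_k^\top]_{ij}\,\varphi(\cos\omega_k)=Q_{ij}\,\varphi(\cosh\eta)\quad\text{for every polynomial $\varphi$ with }\deg\varphi\le r_{ij}.\label{quad}
\end{equation}
For $s\in\mathbb Z$, set
\[
B^s=\sum_k\frac{\cosh\eta-\cos\omega_k}{\sinh\eta}\cos(s\omega_k)\,\psi_k\psi_k^\top.
\]
The expression $(\cosh\eta-\cos\omega)\cos(s\omega)$ is a polynomial of degree $|s|+1$ in $\cos\omega$ that vanishes at $\cosh\eta$. Also, $\sum_{s\in\mathbb Z}\rho^{|s|}\cos(s\omega)=\sinh\eta/(\cosh\eta-\cos\omega)$. Therefore (\ref{quad}) gives
\begin{equation}
B_{ij}^s=0\ \text{ for }|s|<r_{ij},\qquad B^0+2\sum_{s\ge1}\rho^sB^s=\sum_k\psi_k\psi_k^\top=Q.\label{B}
\end{equation}
In particular $B^0$ is diagonal. Its diagonal entries are positive because $Q_{ii}>0$.

\emph{The algorithm}. Let $\nu=\mu+\frac12\sum_iL_i$, $J=\prox_{g/\nu}$, and
\[
A_i(w)=\nabla h_i(Jw)+\tfrac{L_i}2(w-Jw).
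\]
The map $N_i:=I-\frac2{L_i}A_i=(I-\frac2{L_i}\nabla h_i)\circ J$ is nonexpansive, so $A_i$ satisfies (\ref{coco}). The point $w^\star=x^\star-\frac1\nu\sum_i\nabla f_i(x^\star)$ satisfies $Jw^\star=x^\star$ and
\[
\mu w^\star+\sum_iA_i(w^\star)=\sum_i\nabla f_i(x^\star)+\nu(w^\star-x^\star)=0.
\]
In this part of the proof, put $u_i^\star=A_i(w^\star)$ and $v_i^\star=w^\star-u_i^\star/L_i$. Then $v^\star=-Qu^\star$ and $\norm{u^\star}\le CR$.

Let $u^t=0$ for $t<0$. At time $t\ge0$, agent $i$ determines $w_i^t$ so that $u_i^t=A_i(w_i^t)$ and $v_i^t=w_i^t-u_i^t/L_i$ satisfy row $i$ of
\begin{equation}
v^t=-B^0u^t-2\sum_{s\ge1}\rho^sB^su^{t-s},\label{filter}
\end{equation}
and it outputs $x_i^t=Jw_i^t$. By (\ref{B}), this row involves $u_j^{t-s}$ only for $s\ge r_{ij}$, so these vectors arrive in time if they are relayed along shortest paths. With $\beta=L_iB_{ii}^0>0$, the row prescribes the value of $\frac{1+\beta}2w_i^t+\frac{1-\beta}2N_i(w_i^t)$. Since $|1-\beta|<1+\beta$, it has a unique solution, which is the limit of a local contraction iteration. The algorithm is therefore well defined and black-box.

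\emph{Convergence}. On absolutely summable sequences $U=(U(s))_{s\in\mathbb Z}$ in $\mathbb R^{md}$, define
\[
[U,U']=\sum_{s,s'}\ip{U(s)}{B^{s-s'}U'(s')}.
\]
This form is symmetric and positive semidefinite, because $\cos((s-s')\omega)=\cos s\omega\cos s'\omega+\sin s\omega\sin s'\omega$. Write $|U|=[U,U]^{1/2}$. Let $U_t(s)=\rho^{-s}\tilde u^s$ for $s\le t$, and $U_t(s)=0$ for $s>t$. Since $\tilde u^s=-u^\star$ for $s<0$, these sequences are summable and $|U_{-1}|\le CR$.

For $e\in\mathbb R^{md}$, let $\delta_te$ be the sequence equal to $e$ at $t$ and zero elsewhere, so that $|\delta_te|^2=\ip e{B^0e}$. By (\ref{B}), the deviations also satisfy (\ref{filter}). Hence, for $t\ge0$,
\begin{equation}
[\delta_te,U_t+U_{t-1}]=-\rho^{-t}\ip e{\tilde v^t}.\label{pair}
\end{equation}
Taking $e=\rho^{-t}\tilde u^t$, so that $\delta_te=U_t-U_{t-1}$, and using (\ref{coco}) for $A_i$, we obtain
\[
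|U_t|^2-|U_{t-1}|^2=-\rho^{-2t}\ip{\tilde u^t}{\tilde v^t}\le0.
\]
Thus $|U_t\pm U_{t-1}|\le2|U_{-1}|\le CR$. As $B^0\succ0$, the minus sign gives $\norm{\tilde u^t}\le CR\rho^t$. The plus sign, (\ref{pair}) with $e=\tilde v^t$, and the Cauchy--Schwarz inequality give $\norm{\tilde v^t}\le CR\rho^t$. Finally, $\norm{x_i^t-x^\star}\le\norm{w_i^t-w^\star}\le\norm{\tilde v_i^t}+\norm{\tilde u_i^t}/L_i$.

\medskip
\noindent Part (ii). Let $P$ be a maximizer of (\ref{Phi}). For every $y\in\mathbb R^m$, the matrix $\operatorname{diag}(y)P\operatorname{diag}(y)$ lies in $\mathcal P_+$. The quadratic form $y\mapsto\sum_{i,j}y_iy_jQ_{ij}P_{ij}(\cosh\eta)$ is therefore nonnegative. It vanishes at $\one$, and so does its gradient:
\begin{equation}
\frac{P_{ii}}{L_i}+\frac1\mu\sum_jP_{ij}(\cosh\eta)=0\qquad(i\in[m]).\label{row}
\end{equation}
Expand $P\big(\frac12(\zeta+\zeta^{-1})\big)=\sum_{k\in\mathbb Z}W^k\zeta^k$. The matrices $W^k=W^{-k}$ are real and symmetric, and $W_{ij}^k=0$ for $|k|>r_{ij}$. The sum is positive semidefinite for $|\zeta|=1$, so every block Toeplitz matrix $[W^{s-s'}]_{0\le s,s'<N}$ is positive semidefinite. For $N>t_0+3D$, choose vectors $\xi_{i,s}\in\mathbb R^{mN}$, $0\le s<N$, with
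\[
\ip{\xi_{i,s}}{\xi_{j,s'}}=W_{ij}^{s-s'}.
\]
Then $\norm{\xi_{i,s}}^2=P_{ii}\le L_i$, and $\xi_{i,s}\perp\xi_{j,s'}$ whenever $|s-s'|>r_{ij}$.

Define $f_i=\frac{m_i}2\norm\cdot^2+h_i$, where $h_i=0$ if $P_{ii}=0$, and otherwise
\[
h_i(x)=\sum_{0\le s<D}\rho^s\ip{\xi_{i,s}}x+\frac{L_i}{2P_{ii}}\sum_{D\le s<N-D}\ip{\xi_{i,s}}x^2.
\]
The Hessian of $h_i$ is $L_i$ times an orthogonal projection, so Assumption \ref{as:f} holds with $g=0$. Put $\hat x=-\frac1\mu\sum_{j,s}\rho^s\xi_{j,s}$. For $D\le s<N-D$, equation (\ref{row}) gives
\begin{equation}
\ip{\xi_{i,s}}{\hat x}=-\frac{\rho^s}\mu\sum_jP_{ij}(\cosh\eta)=\frac{\rho^sP_{ii}}{L_i}.\label{coef}
\end{equation}
Hence $\nabla h_i(\hat x)=\sum_{s<N-D}\rho^s\xi_{i,s}$ and $\sum_i\nabla f_i(\hat x)=-\sum_i\sum_{s\ge N-D}\rho^s\xi_{i,s}$. Strong convexity gives $\norm{x^\star-\hat x}\le C\rho^N$. Also $R\le C$. Both constants are independent of $N$.

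Now set
\[
\mathcal F_i^t=\operatorname{span}\{\xi_{j,s}:\ s+r_{ij}<t+D\}.
\]
The vector $\xi_{i,s}$ lies in $\mathcal F_i^t$ if $s<t+D$ and is orthogonal to it otherwise. So $\nabla f_i$ preserves $\mathcal F_i^t$, and the triangle inequality gives the inclusions in (\ref{flag}). Fix $k$ with $P_{kk}>0$. For $t\le t_0$, we have $x_i^t\in\mathcal F_i^t\subseteq\mathcal F_k^{t+D}$, which is orthogonal to $\xi_{k,t+2D}$. By (\ref{coef}),
\[
\norm{x_i^t-x^\star}\ge\rho^{t+2D}\sqrt{P_{kk}}/L_k-C\rho^N.
\]
For large $N$, the right-hand side is at least half of its first term for all $t\le t_0$. The bound applies in particular to the estimate $0$, so $0<R\le C$. This proves (ii). \QEDB

\medskip
\textit{Proof of Corollary \ref{cor:balanced}}: Theorems \ref{thm:upper} and \ref{thm:shared}(ii) give $\eta^\circ\ge\eta^\star$. For the converse, the weights of the components are the side lengths of a closed, possibly degenerate, planar polygon. So there are unit vectors $n_i\in\mathbb R^2$, constant on each component and with $n_l$ arbitrary, such that
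\[
\sum_i\alpha_i\cosh(\eta^\star r_i)\,n_i=0,\qquad\alpha_i:=L_i\sinh(\eta^\star r_i).
\]
Define
\[
P_{ij}(\cos\omega)=\frac{\alpha_i\alpha_j}\mu\big(\ip{n_i}{n_j}\cos(r_i\omega)\cos(r_j\omega)+\sin(r_i\omega)\sin(r_j\omega)\big).
\]
This is a Gram matrix, and its $l$-th row is zero. Within a component, $P_{ij}$ has degree $|r_i-r_j|\le r_{ij}$. Across components, it has degree at most $r_i+r_j=r_{ij}$. By (\ref{eta}), $\sum_iP_{ii}/L_i=1$, so $P$ is feasible in (\ref{Phi}). Substituting $\omega=\sqrt{-1}\,\eta^\star$ gives
\[
-\one^\top P(\cosh\eta^\star)\one=\frac1\mu\Big(\sum_i\alpha_i\sinh(\eta^\star r_i)\Big)^2=\mu.
\]
Thus $\Phi(\eta^\star)\ge\mu$, and continuity of $\Phi$ gives $\eta^\circ\le\eta^\star$. \QEDB

\end{document}
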